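\documentclass[leqno]{amsart}
\usepackage{amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}\renewcommand{\P}{\mathbb P}\newcommand{\G}{\mathbb G}
\newcommand{\sO}{\mathcal O}\newcommand{\sK}{\mathcal K}\newcommand{\sH}{\mathcal H}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\CH}{\mathrm{CH}}\newcommand{\Nis}{\mathrm{Nis}}\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Spec}{\operatorname{Spec}}\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\dlog}{\operatorname{dlog}}\newcommand{\tK}{\widetilde K}

\begin{document}
\title{Higher Chow groups with modulus in the Milnor range}
\author{Claude}
\date{Autonomous unpublished manuscript}

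\begin{abstract}
Let $D$ be an effective divisor with simple normal crossing support on a smooth variety $X$. We prove that the Zariski cohomology sheaves of $\Z(r)_{X|D}$ vanish above degree $r$, and we describe the sheaf in degree $r$ by symbols and Steinberg relations. The result is integral and holds for a fixed modulus in every characteristic. It implies that the top degree isomorphism of R\"ulling and Saito also holds in the Zariski topology. Examples show that the sheaf of symbols cannot be replaced by their relative Milnor $K$-sheaf, and that the hypothesis on $D$ cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

On a smooth scheme $X$ over a field $k$, Bloch's motivic complex satisfies
$\tau_{\ge r}\Z(r)_X\cong\sK^M_{r,X}[-r]$, and at points with infinite residue field the sheaf on the right is presented by symbols and Steinberg relations. This combines work of Bloch \cite{Bl86}, Nesterenko--Suslin \cite{NS}, Totaro \cite{To}, Elbaz-Vincent--M\"uller-Stach \cite{EVMS} and Kerz \cite{Ke09,Ke10}. Building on the additive Chow groups of Bloch--Esnault \cite{BE1}, Binda and Saito \cite{BS} attached a complex
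\[\Z(r)_{X|D}=z^r(-|D,2r-\bullet)\]
to an effective divisor $D$ on $X$. This paper determines its truncation $\tau_{\ge r}$.

Assume that $X$ has pure dimension $d$ and that $D_{\rm red}$ is a simple normal crossing divisor (SNCD), with complement $j:U\hookrightarrow X$. Put $\sO^\times_{X|D}=\ker(\sO_X^\times\to\sO_D^\times)$. R\"ulling and Saito \cite{RS} define $\sK^M_{r,X|D}$ as the \emph{image} of
$\sO^\times_{X|D}\otimes j_*\sK^M_{r-1,U}$ in $j_*\sK^M_{r,U}$. They construct a cycle map
\[\phi^r_{X|D,\Nis}:\tau_{\ge r}\Z(r)_{X|D,\Nis}\to\sK^M_{r,X|D,\Nis}[-r].\]
Their main theorem \cite[Thm 3.8]{RS} says that it is bijective on cohomology in the top degree $d+r$. In the Zariski topology they obtain the map and the theorem when $D_{\rm red}$ is smooth. They leave open whether the cycle map itself is an isomorphism \cite[Rmk 3.11]{RS}.

It turns out that the image has to be replaced by a quotient. Set
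\[\widetilde\sK^M_{r,X|D}=\bigl(\sO^\times_{X|D}\otimes j_*\sK^M_{r-1,U}\bigr)\big/\bigl\langle(1-a)\otimes\{a\}\beta\bigr\rangle,\]
where $a\in j_*\sO_U^\times$, $1-a\in\sO^\times_{X|D}$ and $\beta\in j_*\sK^M_{r-2,U}$. For a local ring $(A,\fm)$ write $A(y)=A[y]_{\fm A[y]}$.

\begin{introthm}[Theorem \ref{main}]\label{I1}
Let $D_{\rm red}$ be an SNCD and $r\ge1$. The following holds in the Zariski and in the Nisnevich topology.
\begin{enumerate}
\item[(i)] $\sH^i(\Z(r)_{X|D})=0$ for $i>r$.
\item[(ii)] Sending a symbol to its graph defines a surjection
\[\gamma:\widetilde\sK^M_{r,X|D}\to\sH^r(\Z(r)_{X|D}),\]
which is bijective at every point with infinite residue field. At a point with finite residue field and local ring $A$, its kernel consists of the germs that vanish over $A(y)$.
\end{enumerate}
In particular $\tau_{\ge r}\Z(r)_{X|D}\cong\widetilde\sK^M_{r,X|D}[-r]$ if $k$ is infinite.
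\end{introthm}

The correction at finite residue fields is the one that is already needed for $D=0$ \cite{Ke10}. The case $r=1$ is in \cite{BS}. In degree $i=2r$, statement (i) holds up to bounded torsion by Iwasa--Kai \cite{IK}. Relations of the above shape occur in Levine's relative Milnor $K$-theory of a semi-local principal ideal domain \cite{Le92}. For additive higher Chow groups, the Milnor range was computed by R\"ulling \cite{Ru} and Krishna--Park \cite{KP}.

The theorem of R\"ulling and Saito follows, and its Zariski part no longer needs $D_{\rm red}$ to be smooth. (For later work on zero-cycles, see \cite{RS2}.)

\begin{introthm}[Theorem \ref{top}]
Let $D_{\rm red}$ be an SNCD and $r\ge1$. The cycle map exists on $X_\Zar$, and all maps in the square
\[\begin{array}{ccc}
H^{d+r}(X_\Zar,\Z(r)_{X|D})&\longrightarrow&H^{d+r}(X_\Nis,\Z(r)_{X|D,\Nis})\\
\downarrow&&\downarrow\\
H^d(X_\Zar,\sK^M_{r,X|D})&\longrightarrow&H^d(X_\Nis,\sK^M_{r,X|D,\Nis})
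\end{array}\]
are isomorphisms. In degree $d+r-1$ the cycle map is surjective in both topologies.
\end{introthm}

Neither the new sheaf nor the hypothesis on $D$ can be avoided in Theorem \ref{I1}.

\begin{introthm}[Propositions \ref{ex1} and \ref{ex2}]
\begin{enumerate}
\item[(i)] If $k$ has positive characteristic, $D$ is not reduced, $D_{\rm red}$ is an SNCD and $2\le r\le d+1$, then $\phi^r_{X|D,\Nis}$ is not an isomorphism.
\item[(ii)] For any $k$ and $D=\{ad-bc=0\}\subset\A^4_k$, we have $\sH^4(\Z(3)_{\A^4|D,\Nis})\ne0$.
\end{enumerate}
\end{introthm}

We do not compute the kernel of $\widetilde\sK^M_{r,X|D}\to\sK^M_{r,X|D}$ in general, and we say nothing about degrees below $r$.

The proof of Theorem \ref{I1} has three parts. Over a local ring, a cycle satisfies the modulus condition if and only if it misses a certain localization $T_n$ of $U\times\square^n$. In \S1 we embed the Chow groups with modulus into the homology of a complex built from the $T_n$. This uses the Bloch--Levine localization technique and translations similar to those of Kai \cite{Kai}. The scheme $T_n$ is an open part of a toric singularity, and in \S2 we prove a Gersten theorem for it by adapting Gubeladze's pyramidal descent \cite{Gu}. After that only $T_1$ and $T_2$ contribute, and in \S3 they give the generators and the relations. The completeness of the relations uses a theorem of Elmanto and Morrow \cite{EM}.

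\subsection*{Conventions}
Throughout, $r\ge1$. In \S\S1--3, $(A,\fm,\kappa)$ is a regular local ring essentially of finite type over a prime field $\F$. We fix part $x_1,\dots,x_e$ of a regular system of parameters, with $e\ge1$, and put
\[f=x_1^{m_1}\cdots x_e^{m_e}\quad(m_i\ge1),\qquad U=\Spec A[1/f].\]
We write $K_r(Y)=H^0(Y,\sK^M_r)$ for the unramified Milnor $K$-group of a regular scheme $Y$. Standard facts on cycles are applied, by continuity, to limits of schemes along flat affine maps. Note that $A(y)$ is again a ring of the above kind.

\section{The modulus condition and localization}

\subsection{The schemes $T_n$}
On $\square^n=(\P^1\setminus\{1\})^n$ we use the coordinates $t_i=1/(1-y_i)$. Then $\square^n=\A^n$, the faces are given by $t_i=0,1$, and
$\partial=\sum_i(-1)^i(\partial_{t_i=0}-\partial_{t_i=1})$. Let $z^r(A|f,\bullet)$ be the cycle complex of $(\Spec A,\operatorname{div}f)$, see \cite[\S1]{RS}, and let $\CH^r(A|f,n)$ be its homology.

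For $I\subset\{1,\dots,n\}$ put $t_I=\prod_{i\in I}t_i$, and let
\[B_n=A[ft_I:I\subset\{1,\dots,n\}]=\bigoplus_{\alpha\in\mathbb N^n}Af^{\max_i\alpha_i}t^\alpha .\]
Let $B_n^+$ be the sum of the terms with $\alpha\ne0$. Set
\[\fn=\fm+B_n^+,\qquad R_n=(B_n)_\fn,\qquad T_n=\Spec R_n[1/f].\]
Thus $T_n$ is the complement in $U\times\square^n$ of all hypersurfaces $V(g)$ with $g\in1+B_n^+$, and $T_0=U$. The face maps and the projections preserve these schemes.

\begin{lem}\label{mod}
An integral closed subscheme $Z\subset U\times\square^n$ satisfies the modulus condition if and only if $Z\cap T_n=\emptyset$.
\end{lem}
\begin{proof}
The condition says that $v(f)\le\sum_i\max(0,-v(t_i))$ for every valuation $v$ of the function field of $Z$ that is non-negative on $A$. So it fails exactly when some such $v$ is positive on all $ft_I$, including $f$. This means that the closure of $Z$ in $\Spec B_n$ meets $V(f,B_n^+)=\Spec A/f$. As this scheme is local, it means that the closure contains $\fn$.
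\end{proof}

\begin{lem}\label{Ay}
The map $\CH^r(A|f,n)\to\CH^r(A(y)|f,n)$ is injective.
\end{lem}
\begin{proof}
Suppose that $Z=\partial Z'$ over $A(y)$. The admissible cycle $Z'$, this equality, and an element $g\in1+B_{n+1}^+$ vanishing on $Z'$ are defined over $A[y,1/q]$ for some $q\notin\fm A[y]$. For almost all closed points $a\in\A^1_\F$, the element $q(a)$ is a unit of $A\otimes\F(a)$ and the fiber $Z'_a$ meets the faces properly. The pushforward of $Z'_a$ to $U\times\square^{n+1}$ lies in the zero set of the norm of $g(a)$, and its boundary is $\deg(a)Z$. These degrees have greatest common divisor $1$.
\end{proof}

\subsection{A comparison map}
Let $s(Y,\bullet)$ be Bloch's simplicial complex of cycles of codimension $r$. If $Y$ is a localization of a product with $\square^n$, let $s_\square(Y,m)\subset s(Y,m)$ consist of the cycles meeting all faces of $\square^n\times\Delta^m$ properly. A bar denotes the quotient of a cubical group by its degenerate part; this is an exact functor. Consider the restriction map of double complexes
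\begin{equation}\label{res}
\bar s_\square(U\times\square^n,m)\to\bar s_\square(T_n,m).
\end{equation}
Let $W_{n,m}$ be its kernel and let $E$ be the total complex of its homotopy fiber. By Lemma \ref{mod} we have $W_{\bullet,0}=z^r(A|f,\bullet)$. Hence $W_{\bullet,0}\to\Tot W\to E$ induces
\[\theta:\CH^r(A|f,n)\to H_n(E).\]

Define $\omega:\square^m\to\Delta^m$ by the barycentric coordinates
\[(1-t_1,\ t_1(1-t_2),\ \dots,\ t_1\cdots t_{m-1}(1-t_m),\ t_1\cdots t_m).\]
It maps each open face smoothly to a face, so $\omega^*$ preserves admissibility. The faces $t_i=1$ and $t_m=0$ give the faces of $\Delta^m$. On the faces $t_i=0$ with $i<m$ the map is degenerate. We obtain a map of complexes $\omega^*:\Tot W\to z^r(A|f,\bullet)$ which is the identity on $W_{\bullet,0}$.

\begin{lem}\label{rows}
The inclusion $W_{\bullet,0}\to\Tot W$ is a quasi-isomorphism, with inverse $\omega^*$.
\end{lem}
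\begin{proof}
Contract $\Delta^m$ linearly to a vertex, using a new last cubical coordinate as the parameter. Pullback along the contraction preserves admissibility and the condition on supports. So $W_{\bullet,0}\to W_{\bullet,m}$ is a homotopy equivalence for all $m$.
\end{proof}

We need the geometric form of the localization theorem. Let $O\subset\bar O$ be an open immersion of schemes of finite type over an infinite field $k_0$. Call a closed subset of $O\times\Delta^m$ \emph{admissible} if it meets all faces properly, and \emph{extendable} if its closure in $\bar O\times\Delta^m$ does. Let $\delta_i$ denote the face inclusions.

\begin{thm}[{\cite[Thm 1.9]{Le01}}, after \cite{Bl94}]\label{BL}
Let finitely many irreducible admissible sets $Z\subset O\times\Delta^m$ and extendable sets $Z'\subset O\times\Delta^{m-1}$ be given. Then there are $\Z$-linear combinations of $k_0$-morphisms
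\[\Psi:\Delta^m\to\Delta^m,\qquad\Xi:\Delta^{m+1}\to\Delta^m,\qquad\Xi_i:\Delta^m\to\Delta^{m-1}\]
with $\mathrm{id}-\Psi=\Xi\circ\sum_i(-1)^i\delta_i+\sum_i\delta_i\circ\Xi_i$ and the following properties. The preimages of each $Z$ under the terms of $\Psi$ are extendable, and those under the terms of $\Xi$ are admissible. The preimages of each $Z'$ under the terms of the $\Xi_i$ are extendable. All these preimages have the expected dimension.
\end{thm}

\begin{prop}\label{inj}
The map $\theta$ is injective.
\end{prop}
\begin{proof}
By Lemma \ref{Ay} we may assume that $A$ is essentially of finite type over an infinite field $k_0$. Let $c$ be a new variable and $Y_n=\Spec A[1/f,c^{\pm1}]\times\square^n$. Let $\Theta_{n,m}\subset Y_n\times\Delta^m$ be obtained by inverting all elements
\begin{equation}\label{gch}
g+ch,\qquad g\in B_n\setminus\fn,\quad h\in A[1/f,c,t]\otimes_{k_0}\sO(\Delta^m).
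\end{equation}
These schemes are cubical in $n$ and functorial for all $k_0$-morphisms between simplices. Define $s(\Theta_n,m)$ and $s_\square(\Theta_n,m)$ by means of cycles on $\Theta_{n,m}$.

\emph{1st step: the cokernel of $s(Y_n,\bullet)\to s(\Theta_n,\bullet)$ is acyclic.}
By the Dold--Kan normalization, a homology class is represented by a cycle $Z$ on $\Theta_{n,m}$ each of whose faces comes from $Y_n$. Spread $Z$ out to an open set $O\supset\Theta_{n,m}$ of $\bar O=Y_n\times\Delta^m$. Embed $Z$ and its faces into $O\times\Delta^m$ and $O\times\Delta^{m-1}$ by the graph of the projection to the simplex. For $\psi:\Delta^l\to\Delta^m$, the preimage of the graph of $Z$ is $\psi^{-1}Z$, and its closure in $\bar O\times\Delta^l$ is the closure of $\psi^{-1}Z$ in $Y_n\times\Delta^l$. The same holds for the faces. Apply Theorem \ref{BL} to a model of finite type. Then
\[Z=\Psi^*Z+\partial\,\Xi^*Z+\sum_i\Xi_i^*\delta_i^*Z,\]
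and the first and last terms come from $Y_n$.

\emph{2nd step: the same holds for $s_\square$.}
It suffices to show that $s_\square\subset s$ is a quasi-isomorphism for $Y_n$, for $\Theta_n$ and for the kernel of the restriction. For $v\in k_0^n$ and $\lambda\in\sO(\Delta^m)$, the translation $t\mapsto t+c\lambda v$ preserves the set \eqref{gch}. So the translation $t\mapsto t+cv$ acts on all three complexes. So does its standard prism homotopy to the identity, whose terms are degeneracies followed by such translations with linear $\lambda$.

Fix finitely many cycles and take $v$ general. On the locus $\lambda\ne0$, the translated cycles meet all faces of $\square^n\times\Delta^m$ properly, by a dimension count. On the locus $\lambda=0$ nothing has moved. Hence translation by $cv$ moves the given cycles into $s_\square$, and the homotopy keeps those that were in $s_\square$ inside $s_\square$. This proves the claim.

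\emph{3rd step.}
Let $W'$ and $E'$ be defined like $W$ and $E$, with $\bar s_\square(Y_n,m)\to\bar s_\square(\Theta_n,m)$ in place of \eqref{res}. By the 2nd step, $\Tot W'\to E'$ is a quasi-isomorphism. Flat pullback gives a map $E\to E'$. So if $\theta(Z)=0$, then $Z$ is the boundary of a chain in $\Tot W'$. The finitely many components of this chain lie in zero sets of elements \eqref{gch}.

Substitute $c=f^Ny$, which is a flat base change to $A(y)[1/f]$, and apply $\omega^*$. For $N\gg0$ each of the elements $\omega^*(g+ch)$ lies in the ring $B_{n+m}$ of $A(y)$, outside its ideal $\fn$. By Lemma \ref{mod}, $Z$ is a boundary in $z^r(A(y)|f,\bullet)$. We conclude by Lemma \ref{Ay}.
\end{proof}

\section{Acyclicity of toric local schemes}

\subsection{Cycle modules}
Let $M$ be a cycle module over $\F$. For an equidimensional scheme $Y$, possibly singular, $H^i(Y)$ denotes Rost's group $A^i(Y,M)$. We use flat pullback, proper pushforward, multiplication by units, and the localization sequence \cite[\S\S3--5]{Ro}. For smooth schemes we also use arbitrary pullbacks \cite[\S12]{Ro}.

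Call an essentially smooth scheme $Y$ \emph{acyclic} if $H^i(Y)=0$ for all $i>0$ and all $M$. The sheaves $\sH^q(\Z(r))$ come from cycle modules \cite{De}. So for acyclic $Y$,
\begin{equation}\label{acy}
\CH^r(Y,m)=0\quad(m<r),\qquad\CH^r(Y,r)=K_r(Y).
\end{equation}
Essentially smooth local schemes are acyclic \cite[Thm 6.1]{Ro}. By the localization sequence and induction on the number of components, so is the complement of an SNCD in such a scheme.

\subsection{Monoid algebras}
A \emph{base} is a pair $(A_0,h)$, where $A_0$ is a regular local ring essentially of finite type over $\F$ and $h$ is a product of some members of a regular system of parameters. Cones are rational and polyhedral and contain no line. An \emph{edge} is a face of dimension one.

Let $L$ be a lattice and let $C\subset L_\Q$ be a cone of full dimension. Let $A_0\langle C,L\rangle$ be the localization of $A_0[C\cap L]$ at the ideal generated by the maximal ideal of $A_0$ and the non-constant monomials. For a scheme $Z$ over this ring, $Z^\circ$ is the locus where $h$ and all monomials are invertible. Put $T(C,L)=(\Spec A_0\langle C,L\rangle)^\circ$. If $C'\subset C$, then $T(C,L)\subset T(C',L)$.

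\begin{thm}\label{toric}
The scheme $T(C,L)$ is acyclic for every base.
\end{thm}

Two lemmas prepare the proof. Let $\Lambda$ be $L$ or $L\otimes\Z_{(\ell)}$ for a prime $\ell$, and let $C$ be a cone of any dimension. A \emph{cut} of $C$ with respect to $\Lambda$ is a cone $C\cap\{\lambda\le0\}$, where $\lambda$ lies in the dual of $\Lambda$ and satisfies:
\begin{itemize}
\item $\lambda(z)=1$ for some $z\in\Lambda$ spanning an edge of $C$, and $\lambda\le0$ on the other edges;
\item the edges on which $\lambda\ge0$ are exactly the edges of a face $\Phi$ of $C$.
\end{itemize}
The cut is \emph{proper} if $\Phi\ne C$. It then has the same dimension as $C$.

\begin{lem}\label{cut}
Assume Theorem \ref{toric} for lattices of rank less than that of $L$. If $C'$ is a proper cut of a full-dimensional cone $C$ with respect to $L$, then $H^i(T(C',L))\to H^i(T(C,L))$ is surjective for $i>0$.
\end{lem}
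\begin{proof}
\emph{1st step: coordinates.}
Put $C_0=C\cap\ker\lambda$, $L_0=L\cap\ker\lambda$ and $R=A_0\langle C_0,L_0\rangle$. Let $w$ be the monomial with exponent $-z$. For $j\in\Z$ let $I_j\subset R$ be generated by the monomials $m\in C_0\cap L_0$ with $m-jz\in C$. The projection along $z$ maps $C$ onto $C_0$. Hence $I_j=R$ for $j\le0$, and after localizing the part of degree $0$ the monoid algebras of $C$ and $C'$ are
\[\bigoplus_{j\in\Z}I_jw^j\qquad\text{and}\qquad\bigoplus_{j\ge0}I_jw^j.\]
The $I_j$ decrease and $I_jI_{j'}\subset I_{j+j'}$.

Choose an integral form $\mu\ge0$ on $C$ that vanishes exactly on $\Phi$. Let $J\subset R$ be generated by the monomials with $\mu>0$. Then $\sqrt{I_j}=J$ for $j\ge1$. Indeed, if $m-jz\in C$, it lies outside $\Phi$, so $\mu(m)>0$. Conversely, if $\mu(m)>0$, an expression of $m$ through the edges involves an edge with $\lambda<0$, and therefore involves $z$. Then $Nm-jz\in C$ for $N\gg0$.

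Call a polynomial over an $R$-algebra \emph{distinguished of order $\nu$} if its coefficient in degree $\nu$ is a unit and its coefficient in degree $\nu+j$ lies in the ideal generated by $I_j$ for all $j\ge1$. Let $\Omega\subset\A^1_R=\Spec R[w]$ be the complement of the zero sets of all distinguished polynomials of order $0$. Then $T(C',L)=\Omega^\circ\setminus V(w)$, and $T(C,L)$ is the complement in $\Omega^\circ$ of the zero sets of all distinguished polynomials.

\emph{2nd step: completion.}
Let $\hat R$ be the $J$-adic completion. For $g\in R[w]$ with non-zero reduction, let $Z_g$ be the semi-localization of $V(g)$ at its points over the closed point of $R$. We note three facts.
\begin{enumerate}
\item[(a)] A distinguished $g$ of order $\nu$ factors over $\hat R$ as $g_1g_0$, with $g_1$ monic of degree $\nu$ and $g_0$ distinguished of order $0$. The factorization is Hensel's lemma, and the claim on $g_0$ follows by long division.
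\item[(b)] Let $O$ be a finite $R$-algebra and $\mathfrak a\subset O[X]$ an ideal. Every element of $\mathfrak a\hat O[X]$ is a $J$-adic limit of elements of $\mathfrak a$ of bounded degree. Since the $I_j$ are open, being distinguished of a given order over a factor of $\hat O$ is an open condition in bounded degree.
\item[(c)] If $g$ is distinguished, then $V(g)\cap\Omega=Z_g$. For let $Y\subset V(g)$ be closed and disjoint from the closed fiber. Then $Y_{\hat R}$ misses the finite scheme $V(g_1)$, so $g_0$ vanishes on it. By (b), $Y$ misses $\Omega$.
\end{enumerate}

\emph{3rd step: use of the hypothesis.}
Let $\alpha\in H^i(T(C,L))$. It is defined on $\Omega^\circ\setminus V(g)$ for some distinguished $g$. Let $\eta\in H^i(Z_g^\circ)$ be its boundary. By (c), it is enough to find a distinguished $g'$ with $Z_g\subset Z_{g'}$ such that $\eta$ dies in $H^i(Z_{g'}^\circ)$.

Let $C_N$ be the image of $C_0+\Q_{\ge0}z$ under the lattice automorphism $m\mapsto m-N\mu(m)z$. Then $T(C_N,L)$ is isomorphic to $T(C_0,L_0)$ over the base $(A_0[z]_{(\fm_{A_0},z)},hz)$, so it is acyclic. The union over $N$ of the monoid algebras is obtained from that of $C$ by replacing $I_j$ with $J$ for all $j\ge1$. Therefore $\alpha$ vanishes outside $V(G)$ for some multiple $G$ of $g$ whose reduction modulo $J$ has invertible leading coefficient. In particular $\eta$ dies in $H^i(Z_G^\circ)$.

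\emph{4th step: construction of $g'$.}
The homogenization of $G$ defines $\Spec O\subset\P^1_R$, with $O$ finite and free over $R$. Modulo $J$ it is the disjoint union of a part in $\A^1$ and a part supported at infinity. So $\hat O=O_1\times O_2$, where $w\in O_1$ and $1/w$ lies in the radical of $O_2$.

Let $\mathfrak a$ be the kernel of $O[X]\to\sO(Z_g)$, $X\mapsto w$. Factor $g=g_1g_0$ as in (a). The element $w^{-\nu}g_1(w)$ is a unit of $O_2$, so $g_0(w)=0$ in $\sO(Z_g)\otimes_OO_2$. By flatness of $\hat R$ we get
\[(X-w,\ g_0(X))\in\mathfrak a\hat O[X].\]
By (b) there is $P\in\mathfrak a$, congruent to this element modulo $J$, which is distinguished of order $1$ over $O_1$ and of order $0$ over $O_2$.

Put $g'=\mathrm{Nm}_{O/R}(P)$. Over $\hat R$ it is the product of the norms from $O_1$ and $O_2$. Both norms are distinguished, because $\bigoplus_jI_j\hat RX^j$ is a ring on which the constant term modulo the maximal ideal is multiplicative. So $g'$ is distinguished.

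The scheme $Z'=V(P)\times_{\A^1_R}Z_{g'}$ is finite over $Z_{g'}$. It has one closed point over each closed point of $Z_G$, given by a simple root of $P$, and it has no other closed point. So $Z'\to Z_G$ is essentially \'etale. Over $Z_g$ this map has the section $X=w$, which contains all closed points of the preimage of $Z_g$. Hence that preimage is $Z_g$. Pull the vanishing of $\eta$ back from $Z_G^\circ$ to $Z'^\circ$ and push it forward to $Z_{g'}^\circ$. This finishes the proof.
\end{proof}

Now take $\Lambda=L\otimes\Z_{(\ell)}$. A \emph{descent} from $C$ is a finite sequence $C=C^0,C^1,\dots$ of cones contained in $C$, in which $C^{i+1}$ contains a cut of $C^i$. It is \emph{proper} if these cuts are proper. The next lemma is a variant of the combinatorial lemma in \cite{Gu}, for our more restrictive cuts.

\begin{lem}\label{descent}
Every cone $C\neq0$ has a proper descent to a cone spanned by a basis of $\Lambda\cap\Q C$, and a descent to $0$.
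\end{lem}
\begin{proof}
The second claim follows from the first, by cutting off the basis vectors one at a time. We use induction on $\dim C$, the case of dimension one being trivial.

Let $Q$ be a cone of dimension $\dim C$, with a proper face $F=Q\cap\ker\mu$, where $\mu\ge0$ on $Q$ is integral. Choose a descent $(F^i)$ from $F$ to $0$. We construct a proper descent $(Q^i)$ from $Q$ with $Q^i\cap\ker\mu=F^i$. Let $\lambda$ define the cut of $F^i$. For $N\gg0$, the form $\lambda-N\mu$ is negative on the edges of $Q^i$ outside $F^i$, so it defines a proper cut of $Q^i$. Let $Q^{i+1}$ be the sum of this cut and $F^{i+1}$.

Do this for the facets of $C$ in turn. We get a proper descent from $C$ to a cone $Q$ such that $Q\setminus0$ lies in the relative interior of $C$.

Choose a basis of $\Lambda\cap\Q C$ inside $C$, with sum $o$, and an integral form $\deg$ that is positive on $C\setminus0$. For small positive $\epsilon\in\ell\Z_{(\ell)}$, the map
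$\varphi(m)=m+\epsilon\deg(m)o$
is an automorphism of $\Lambda$ with $Q\subset\varphi C\subset C$. So there is a proper descent from $C$ to $\varphi C$, and hence to $\varphi^jC$ for every $j$. For large $j$ this cone lies in the cone spanned by the chosen basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toric}]
We use induction on the rank. Fix $i>0$ and a prime $\ell$, and put
\[\mathcal A(C)=\varinjlim_{L'}H^i(T(C,L'))\otimes\Z_{(\ell)},\]
where $L'$ runs through the lattices with $L\subset L'\subset\Lambda$. The map $T(C,L')\to T(C,L)$ is finite and flat of degree prime to $\ell$. So $H^i(T(C,L))\otimes\Z_{(\ell)}$ injects into $\mathcal A(C)$, and it suffices to show that $\mathcal A(C)=0$.

A cut with respect to $\Lambda$ is a cut with respect to a cofinal set of lattices, namely those of the form $\Z\frac zN\oplus L_0'$ with $L_0'\subset\ker\lambda$. By Lemmas \ref{cut} and \ref{descent}, $\mathcal A(C)$ is a quotient of $\mathcal A(C'')$ for a cone $C''$ spanned by a basis of $\Lambda$. For a cofinal set of lattices $L'$, the scheme $T(C'',L')$ is the complement of an SNCD in a regular local scheme. Hence $\mathcal A(C'')=0$.
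\end{proof}

\subsection{Acyclicity of $T_n$}
Lift a separating transcendence basis of $\kappa/\F$ to obtain a subfield $K\subset A$. Complete $x_1,\dots,x_e$ to a regular system of parameters $x_1,\dots,x_q$. Let $A_0$ be the local ring of $K[x_{e+1},\dots,x_q]$ at the origin. For $n\ge1$ the ring $R_n$ is essentially \'etale over
\[S=A_0\langle C,\Z^{e+n}\rangle,\qquad C=\{(a,\alpha):\alpha_j\ge0,\ a_i\ge m_i\alpha_j\text{ for all }i,j\}.\]
We take $h=1$. So $\circ$ now means that $f$ and all $t_j$ are inverted, and $T_n^\circ=(\Spec R_n)^\circ$. Theorem \ref{toric} applies to $S$ but not to $R_n$. The next lemma bridges the gap.

\begin{lem}\label{unit}
Let $P\in R_n[\zeta]$ be monic and congruent to a power of $\zeta$ modulo $\fn$. Let $\pi:V=V(P)\to\Spec R_n$ be the projection. If $u\in\sO(V)^\times$, $i>0$ and $\eta\in H^i(V^\circ)$, then $\pi_*(\{u\}\eta)=0$ in $H^i(T_n^\circ)$.
\end{lem}
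\begin{proof}
The scheme $V$ is local, and its closed fiber over $S$ is $\kappa[\zeta]/(\zeta^{\deg P})$. Since $\kappa/K$ is separable, this $K$-algebra is generated by one unit. By Zariski's main theorem, $\sO(V)$ is a localization of a finite $S$-algebra. Lift the generator to an element $w$ of that algebra which vanishes at its other closed points. By Nakayama's lemma, $w$ embeds $V$ as a closed subscheme of $Y=\Spec S[w]_{\mathfrak q}$, where $\mathfrak q$ is a closed point of the closed fiber.

Both $Y^\circ$ and $(\Spec S(w))^\circ$ are acyclic, by Theorem \ref{toric} over local rings of $A_0[w]$. Let $G$ run through the polynomials in $S[w]$ with non-zero reduction. The exact sequence
\[H^i((\Spec S(w))^\circ)\to\varinjlim_GH^i((Y\cap V(G))^\circ)\to H^{i+1}(Y^\circ)\]
shows that $\eta$ dies in $(Y\cap V(G))^\circ$ for some such $G$ vanishing on $V$.

Let $\bar V\subset\P^1_{R_n}$ be defined by the homogenization of $G$. It is finite over $R_n$ and contains $V$ as a closed subscheme. Its local scheme $V'$ at the closed point of $V$ is essentially \'etale over $Y\cap V(G)$. The preimage of $V$ in $V'$ is local and has a section over $V$, so it equals $V$. Thus $\eta$ dies in $V'^\circ$.

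Consequently the image of $\eta$ in $H^i(\bar V^\circ)$ is represented by a cycle supported on a closed set $Z\subset\bar V$ disjoint from $V$. Since $\bar V$ is semi-local, $u$ extends to a unit on $\bar V$ that equals $1$ on $Z$. So $\{u\}\eta$ maps to zero in $H^i(\bar V^\circ)$. Now push forward to $T_n^\circ$.
\end{proof}

\begin{thm}\label{tube}
The schemes $T_n$ are acyclic.
\end{thm}
\begin{proof}
The case $n=0$ is known. Restriction from $T_n$ to $T_n^\circ$ is injective on $H^i$. To see this, remove the divisors $t_j=0$ one at a time. Each has a flat retraction $\rho$, and $\eta\mapsto\{t_j\}\rho^*\eta$ splits the boundary map.

Let $i>0$, and let $\alpha\in H^i(T_n)$ be defined outside $V(g)$, with $g\in1+B_n^+$. For $N>\deg g$, the polynomial $P(\zeta)=\zeta^Ng(t/\zeta)$ is as in Lemma \ref{unit}. Its zero set $V\subset\P^1_{R_n}$ contains $\zeta=0$ and misses $\zeta=1,\infty$. Let $\beta$ be the pullback of $\alpha$ to $\P^1_{T_n^\circ}\setminus V$ under $(t,\zeta)\mapsto t/\zeta$.

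The pushforwards to $T_n^\circ$ of the boundaries of $\{1-\zeta\}\beta$ along $\zeta=1$, $\zeta=\infty$ and $V$ add up to zero. That is,
\[\alpha|_{T_n^\circ}-\beta|_{\zeta=\infty}=\pm\pi_*(\{1-\zeta\}\,\partial_V\beta).\]
The class $\beta|_{\zeta=\infty}$ comes from $H^i(U)=0$, and the right side vanishes by Lemma \ref{unit}.
\end{proof}

\section{Symbols and relations}

Write $s=ft$, so that $R_1=A[s]_{(\fm,s)}$. Both $T_1$ and $T_1^\circ$ are complements of an SNCD in $\Spec R_1$, and
\[\sO(T_1)^\times=\sO(U)^\times\times(1+sR_1),\qquad\sO(T_1^\circ)^\times=\sO(T_1)^\times\times t^\Z.\]
For a function $g$ on $T_1$, its values at $t=0,1$ are denoted by $g(0)$ and $g(1)$. We define
\[\tK_r(A|f)=\frac{(1+fA)\otimes K_{r-1}(U)}{\langle(1-a)\otimes\{a\}\beta:\ a\in fA\cap\sO(U)^\times,\ \beta\in K_{r-2}(U)\rangle}\]
and
\[\Pi_r=\operatorname{coker}\bigl(\partial:K_r(T_2)\to K_r(T_1)/K_r(U)\bigr).\]

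\subsection{Milnor $K$-groups of $T_1^\circ$ and $T_2^\circ$}
The Milnor $K$-groups of the complement of an SNCD in an essentially smooth local scheme are generated by symbols of units \cite[Lem 2.1]{RS}. We need the relations as well.

\begin{lem}\label{pres}
If $\kappa$ is infinite, then $K_*(U)$ is the quotient of the tensor algebra of $\sO(U)^\times$ by the following relations:
\begin{enumerate}
\item $\{g,-g\}=0$ for all $g$;
\item $\{a,1-a\}=0$ whenever $1-a\in A^\times$ and $a$ lies in $A^\times$ or in some $x_iA^\times$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $P_e(A)$ be the ring so presented; it is graded commutative by (1). We use induction on $e$. The case $e=0$ is Kerz's theorem \cite{Ke09,Ke10}. Let $P'$ be the image of $P_{e-1}(A)$ in $P_e(A)$, so that $P_e(A)=P'+\{x_e\}P'$. The elements $1-ux_e$ with $u\in A^\times$ generate $1+x_eA$, and
$\{x_e,1-ux_e\}=-\{u,1-ux_e\}\in P'$.
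The relations of $P_{e-1}(A/x_e)$ lift to $A$. Hence multiplication by $\{x_e\}$ induces a surjection $P_{e-1}(A/x_e)\to P_e(A)/P'$. By induction, its composite with the tame symbol along $x_e$ is injective, and so is $P'\to K_*(U)$. The lemma follows.
\end{proof}

The ring $R_2$ is singular. We use the following results of Elmanto and Morrow \cite[Thm 1.1 and \S1.3]{EM}. Motivic cohomology of smooth $\F$-schemes extends to a multiplicative theory on all quasi-compact quasi-separated $\F$-schemes, which satisfies Nisnevich descent and commutes with filtered colimits of rings. For every local $\F$-algebra $R$, the group $H^r_{\rm mot}(R,\Z(r))$ is the improved Milnor $K$-group of $R$. The latter is generated by symbols \cite[Thm 13]{Ke10}.

\begin{lem}\label{gen}
Every $\xi\in K_r(T_2)$ is a sum of symbols of units of $T_2^\circ$.
\end{lem}
\begin{proof}
Put $s_i=ft_i$, $s_{12}=ft_1t_2$, $R=A[s_{12}]_{(\fm,s_{12})}$ and $\varpi=fs_{12}$. Then $R_2$ is the local ring at the origin of $R[s_1,s_2]/(s_1s_2-\varpi)$, and $T_2^\circ=\Spec R_2[1/\varpi]$. Let $R^h$ be the henselization of $R$ along $(\varpi)$. Let $R_2'$ be the local ring defined in the same way over $R^h$, and put $Y=\Spec R_2'[1/\varpi]$.

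An element of $R^h[s_1,s_2]/(s_1s_2-\varpi)$ with invertible constant term factors as $g_1(s_1)g_2(s_2)$, with $g_1(0)$ invertible and $g_2(0)=1$. This follows from Hensel's lemma, since in bounded degrees the multiplication map on coefficients is an isomorphism modulo $\varpi$. Moreover $V(g_1)\cap V(g_2)=\emptyset$ for any such $g_1,g_2$. Otherwise $1/s_1$ and $1/s_2$ would generate a non-zero finite $R^h$-algebra in which $\varpi$ is invertible.

Let $Y_i$ be the locus $\varpi s_i\ne0$ in the local scheme of $R^h[s_i]$ at the origin. We have just seen that
\[Y_1\cap Y_2=Y,\qquad Y_1\cup Y_2=\G_m\times\Spec R^h[1/\varpi].\]
The $Y_i$ and their union are acyclic. By the Mayer--Vietoris sequence, $Y$ is acyclic and $K_r(Y_1)\oplus K_r(Y_2)\to K_r(Y)$ is surjective. So $\xi|_Y$ is a sum of symbols whose entries are units of $R_2'$ or belong to $\{x_1,\dots,x_e,s_1,s_2,s_{12}\}$.

We have $R_2/\varpi^r=R_2'/\varpi^r$. After subtracting symbols from $T_2^\circ$, we may therefore assume that each of these symbols has its first entry in $1+\varpi^rR_2'$. For non-zero non-units $b,c$ of $R'_2$, the Steinberg relation for $(1-b)/(1-bc)$ gives the Dennis--Stein identity
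\[\{1-bc,b\}=\Bigl\{\frac{1-b}{1-bc},\frac{1-c}{1-bc}\Bigr\}.\]
Each non-unit entry $b$ divides $\varpi$. The identity removes it, and lowers the exponent of $\varpi$ in the first entry by one. So $\xi|_Y$ is a sum of symbols of units of $R_2'$.

By \eqref{acy}, the classes involved lift to motivic cohomology, and the last equality holds in $H^r_{\rm mot}(Y,\Z(r))$. Nisnevich descent for $R_2\to R_2'$ along $\varpi$ now shows that $\xi$ comes from $H^r_{\rm mot}(R_2,\Z(r))$. This group is generated by symbols.
\end{proof}

\subsection{The presentation}

\begin{prop}\label{sigma}
The formula $\sigma(u\otimes\beta)=\{1+(u-1)t\}\beta$ defines a surjection $\sigma:\tK_r(A|f)\to\Pi_r$. It is bijective if $\kappa$ is infinite.
\end{prop}
\begin{proof}
\emph{1st step: $\sigma$ is defined and surjective.}
Let $g\in1+sR_1$ and $\beta\in K_{r-1}(T_1^\circ)$. The class $\{g(t_1t_2)\}\beta(t_1)$ is unramified on $T_2$ and vanishes on $t_1=0$ and on $t_2=0$. Hence
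\begin{equation}\label{h1}
\{g\}\beta=\{g\}\beta(1)\quad\text{in }\Pi_r.
\end{equation}
For $g\in1+sA[s]$ and $\beta\in K_{r-1}(U)$, the class $\{1+t_2(g(t_1)-1)\}\beta$ gives
\begin{equation}\label{h2}
\{g\}\beta=\{1+(g(1)-1)t\}\beta\quad\text{in }\Pi_r.
\end{equation}
By \eqref{h2}, $\sigma$ is additive in $u$. By \eqref{h1} we have $\{1-at,a\}\beta=\{1-at,at\}\beta=0$, so $\sigma$ is well defined. The group $K_r(T_1)$ is generated by symbols, so \eqref{h1} and \eqref{h2} also give surjectivity.

\emph{2nd step: a ring.}
From now on $\kappa$ is infinite. Write $[u,g]=u\otimes\{g\}\in\tK_2(A|f)$. Call $u$ \emph{generic} if $1-u\in fA^\times$; such elements generate $1+fA$. For generic $u$, the identity $-u=(1-u)/(1-u^{-1})$ gives $[u,-u]=0$. Hence $[u,v]+[v,u]=0$ if $u$, $v$ and $uv$ are generic. Given a generic $u$, every $v$ is a product of two generic elements whose products with $u$ are generic. By bilinearity we obtain
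\begin{equation}\label{anti}
[u,v]=-[v,u],\qquad[u,-u]=0\qquad(u,v\in1+fA).
\end{equation}
The right $K_*(U)$-module $\tK_*=\bigoplus_r\tK_r(A|f)$ becomes a bimodule by the sign rule. Let $\iota(u\otimes\beta)=\{u\}\beta$. By \eqref{anti} we have $\xi\cdot\iota(\xi')=\iota(\xi)\cdot\xi'$. We take this as the product $\xi\xi'$ and obtain a graded commutative ring
\[\Gamma=K_*(U)\oplus\tK_*.\]

For $g,g'\in\sO(U)^\times$ with $g'/g\in1+fA$, put $\langle g,g'\rangle=(\{g\},(g'/g)\otimes1)\in\Gamma$. For tuples $\mathbf g,\mathbf g'$ of such elements, let $\delta(\mathbf g,\mathbf g')$ be the $\tK_*$-component of $\prod_i\langle g_i,g_i'\rangle$. We claim that
\begin{equation}\label{coc}
\delta(\mathbf g,\mathbf g')+\delta(\mathbf g',\mathbf g'')=\delta(\mathbf g,\mathbf g'').
\end{equation}
This is clear in length one. For concatenated tuples we have
\[\delta(\mathbf{gh},\mathbf g'\mathbf h')=\{\mathbf g\}\delta(\mathbf h,\mathbf h')+\delta(\mathbf g,\mathbf g')\{\mathbf h'\},\qquad\iota\delta(\mathbf g,\mathbf g')=\{\mathbf g'\}-\{\mathbf g\}.\]
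By induction, the defect in \eqref{coc} for the concatenation is $\iota(\xi)\xi'-\xi\iota(\xi')=0$, where $\xi=\delta(\mathbf g,\mathbf g')$ and $\xi'=\delta(\mathbf h',\mathbf h'')$.

\emph{3rd step: evaluation.}
We claim that there is a ring homomorphism $K_*(T_1^\circ)\to\Gamma$ with
\[\{t\}\mapsto0,\qquad\{g\}\mapsto\langle g(0),g(1)\rangle\quad(g\in\sO(T_1)^\times).\]
We check the relations of Lemma \ref{pres} for $R_1$ and the parameters $x_1,\dots,x_e,s$. A relation of type (1) maps to $[u,-u]=0$, where $u=g(1)/g(0)$. If $a\in sR_1^\times$, then $\{a,1-a\}$ maps to $-[1-a(1),a(1)]=0$.

In the remaining cases put $b=a(0)$, $bu=a(1)$ and $v=(1-bu)/(1-b)$. The image of $\{a,1-a\}$ is
\[\delta\bigl((b,1-b),(bu,1-bu)\bigr)=[u,1-b]+[u,v]-[v,b].\]
By \eqref{coc} we may assume that $u$ is generic. Then $1-v$ and
\[1-v/u=\frac{1-v}{bu}=\frac{1-u^{-1}}{1-b}\]
lie in $fA\cap\sO(U)^\times$. Therefore
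\[0=[v/u,\,1-v/u]=-[v,bu]+[u,1-b].\]
By \eqref{anti} this is the required vanishing.

\emph{4th step: the inverse.}
Let $\varepsilon:K_r(T_1^\circ)\to\tK_r(A|f)$ be the second component of this homomorphism. It kills $K_r(U)$ and sends $\{1+(u-1)t\}\beta$ to $u\otimes\beta$. It remains to show that $\varepsilon(\partial\xi)=0$ for $\xi\in K_r(T_2)$.

By Lemma \ref{gen} we can write
\[\xi=\xi_0+\{t_1\}\xi_1+\{t_2\}\xi_2+\{t_1,t_2\}\xi_{12},\]
where $\xi_0,\xi_1,\xi_2,\xi_{12}$ are sums of symbols of units of $T_2$. The restriction of $\xi$ to $t_i=0$ is computed by the specialization homomorphism that sends $\{t_i\}$ to $0$. So on each of the four faces, $\xi-\xi_0$ restricts to a multiple of $\{t\}$, which $\varepsilon$ kills. For a symbol of units of $T_2$, the value of $\varepsilon$ on a face is $\delta(\mathbf g,\mathbf g')$, where $\mathbf g$ and $\mathbf g'$ are the values of the entries at the two vertices of that face. Hence $\varepsilon(\partial\xi_0)=0$ by \eqref{coc}.
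\end{proof}

\section{The cycle map}
In this section $X$ is smooth of pure dimension $d$ over an arbitrary field $k$, and $D_{\rm red}$ is an SNCD.

\begin{thm}\label{main}
Let $A$ be a local ring of $X$ or its henselization, and let $f\in A$ be an equation of $D$. Then $\CH^r(A|f,n)=0$ for $n<r$. Sending $u\otimes\{b_2,\dots,b_r\}$ to the graph of $(y_1,\dots,y_r)=(u,b_2,\dots,b_r)$ defines a surjection $\gamma$ from the stalk of $\widetilde\sK^M_{r,X|D}$ onto $\CH^r(A|f,r)$. It is bijective if the residue field is infinite. In general, its kernel consists of the elements that vanish over $A(y)$.
\end{thm}
\begin{proof}
Outside $D$ this is the classical statement \cite{Bl86,Ke09,Ke10}. At a point of $D$ the stalk is $\tK_r(A|f)$. The pair $(X,D)$ descends to a finitely generated field. So $A$ is a filtered colimit, along flat local maps, of rings as in the Conventions, and we may assume that $A$ is such a ring.

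We compute $H_*(E)$ by columns. The column $n=0$ is acyclic, because $T_0=U$. By the moving lemma for smooth affine schemes \cite[Part I, Ch.~II, \S3.5]{Le98}, the complexes $s_\square$ in \eqref{res} compute higher Chow groups. For $n\ge1$ the source of \eqref{res} is acyclic by homotopy invariance. So the homology of the $n$-th column in degree $m$ is $\overline{\CH}{}^r(T_n,m+1)$. Theorem \ref{tube} and \eqref{acy} give
\[H_n(E)=0\quad(n<r),\qquad H_r(E)=\Pi_r.\]
The vanishing now follows from Proposition \ref{inj}.

Let $\beta=\{b_2,\dots,b_r\}$ be represented by a cycle $Z_\beta$ on $U\times\Delta^{r-1}$. Let $Z_u\subset U\times\square$ be the divisor of $1+(u-1)t$; it is given by $y=u$. The boundary of $\{1+(u-1)t\}\beta$ along $Z_u$ is $\pm\beta$. So the class of $Z_u\times_UZ_\beta\in W_{1,r-1}$ in $H_r(E)$ is $\pm\sigma(u\otimes\beta)$. Its image under $\omega^*$ is, up to sign, the class of the graph. By Lemma \ref{rows}, $\theta$ sends the graph to $\pm\sigma(u\otimes\beta)$, with a sign depending only on $r$.

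Since $\theta$ is injective and $\sigma$ is surjective, $\theta$ is bijective and $\gamma=\pm\theta^{-1}\sigma$. The remaining claims follow from Proposition \ref{sigma}, applied to $A$ and $A(y)$, and from Lemma \ref{Ay}.
\end{proof}

By the theorem, $\tau_{\ge r}\Z(r)_{X|D}=\sH^r(\Z(r)_{X|D})[-r]$, and the classical cycle map
$\sH^r(\Z(r)_{X|D})\to j_*\sK^M_{r,U}$
has image $\sK^M_{r,X|D}$. We obtain
\[\phi^r_{X|D}:\tau_{\ge r}\Z(r)_{X|D}\to\sK^M_{r,X|D}[-r]\quad\text{on }X_\Zar.\]
Its Nisnevich sheafification is the map of \cite{RS}, since both are determined by their restrictions to $U$.

\begin{thm}\label{top}
In both topologies the cycle map
\[H^{i+r}(X,\Z(r)_{X|D})\to H^i(X,\sK^M_{r,X|D})\]
is bijective for $i=d$ and surjective for $i=d-1$. Moreover, the natural map $H^d(X_\Zar,\sK^M_{r,X|D})\to H^d(X_\Nis,\sK^M_{r,X|D,\Nis})$ is bijective.
\end{thm}
\begin{proof}
The kernel of $\sH^r(\Z(r)_{X|D})\to\sK^M_{r,X|D}$ is supported on $D$. The cohomological dimensions of $X$ and $D$ are at most $d$ and $d-1$. This gives the first claim.

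Let $\epsilon:X_\Nis\to X_\Zar$ be the change of topology, and let $\mathcal C_{X|D}$ be the cone of $\sK^M_{r,X|D}\to R\epsilon_*\sK^M_{r,X|D,\Nis}$. We show that $H^i(X,\mathcal C_{X|D})=0$ for $i\ge d-1$, by induction on $d$ and on the multiplicities of $D$. For $D=0$ the cone is zero \cite[Cor 2.21]{RS}.

Let $H$ be a prime divisor such that $(D+H)_{\rm red}$ is an SNCD. If $H$ is a component of $D$, then $\mathcal C_{X|D+H}\cong\mathcal C_{X|D}$ by \cite[Cor 2.20]{RS}. Otherwise, by \cite[Prop 2.10]{RS}, the map
\[\sK^M_{r,X|D}/\sK^M_{r,X|D+H}\to\sK^M_{r,H|D\cap H}\]
is surjective, and it is bijective at the generic point of $H$ and after Nisnevich sheafification. Its kernel $\mathcal N$ therefore has no cohomology above degree $d-2$. The cone of $\mathcal C_{X|D+H}\to\mathcal C_{X|D}$ is an extension of $\mathcal C_{H|D\cap H}$ by $\mathcal N[1]$. By induction it has no cohomology in degrees $\ge d-2$, and the claim for $D+H$ follows.
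\end{proof}

\section{Two counterexamples}

\begin{prop}\label{ex1}
Let $X$ and $D$ be as in \S4. Assume that $k$ has characteristic $p>0$, that $D$ has a component of multiplicity $m\ge2$, and that $2\le r\le d+1$. Then
$\sH^r(\Z(r)_{X|D,\Nis})\to\sK^M_{r,X|D,\Nis}$
is not injective.
\end{prop}
\begin{proof}
Let $A\subset\kappa[[x]]$ be the henselian local ring at the generic point of that component, with uniformizer $x$. Since $\dim_\kappa\Omega^1_\kappa\ge d-1$, there are units $c_1,\dots,c_{r-2}$ of $A$ with
\[\psi=\dlog\bar c_1\wedge\dots\wedge\dlog\bar c_{r-2}\ne0\quad\text{in }\Omega^{r-2}_\kappa.\]
The Cartier operator fixes $\psi$, so $\psi$ is not exact. Let $q$ be the power of $p$ with $m\le q<pm$, and put
\[\xi=(1-x^q)\otimes\{x,c_1,\dots,c_{r-2}\}\in\tK_r(A|x^m).\]
Its image in Milnor $K$-theory vanishes, because $\{1-x^q,x\}=q\{1-x,x\}=0$.

We detect $\xi$ by a residue modelled on the additive dilogarithm \cite{BE2}. The truncated logarithm $l(1-a)=-\sum_{0<j<p}a^j/j$ is a homomorphism $1+x^m\kappa[[x]]\to\kappa[[x]]/(x^{pm})$. Let
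\[\rho(u\otimes\beta)\in\Omega^{r-2}_\kappa/d\Omega^{r-3}_\kappa\]
be the coefficient of $x^q\dlog x$ in $l(u)\dlog\beta$. For a Steinberg element this form is exact, since
$l(1-a)\dlog a=-d\sum_{0<j<p}a^j/j^2$.
As $p$ divides $q$, its coefficient of $x^q\dlog x$ is exact too. So $\rho$ is defined on $\tK_r(A|x^m)$, and $\rho(\xi)=-\psi\ne0$. The same computation works over $A(y)$. Hence $\gamma(\xi)\ne0$ by Theorem \ref{main}.
\end{proof}

\begin{prop}\label{ex2}
Let $X=\Spec k[a,b,c,d]$ and $D=V(f)$, where $f=ad-bc$. Then the stalk of $\sH^4(\Z(3)_{X|D,\Nis})$ at the origin is not zero.
\end{prop}
\begin{proof}
Let $V$ be a Nisnevich neighborhood of the origin on which $1+f$ is invertible and in which the origin has a single preimage. The subscheme
\[Z=\{a=0,\ y_1=1+f,\ y_2=b\}\subset(V\setminus D)\times\square^2\]
satisfies the modulus condition and meets no face. We show that its class is not zero.

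Let $V'\to V$ be the blow-up of the origin, and let $D'$ be the pullback of $D$. The support of $D'$ is an SNCD whose two components meet in the smooth quadric $Q$ in the exceptional divisor $\P^3$. The modulus condition is valuative, so $z^3(V|D,\bullet)=z^3(V'|D',\bullet)$.

Let $\eta\in H^1(V',j_*\sK^M_2)$ be the class of the Gersten cycle $(\{a=0\},b)$; see \cite[Cor 2.2]{RS}. The cycle map of \cite[\S3.2]{RS} for $(V',D')$ sends $Z$ to $\pm\{1+f\}\eta$. The homomorphism
\[\frac{1+f}{f}\dlog:\sK^M_{3,V'|D'}\to\Omega^3_{V'/k}(\log D'_{\rm red})\]
sends this class to $\pm\dlog(\{f\}\eta)$.

On $a=0$ we have $\{f,b\}=\{-bc,b\}=\{c,b\}$. The tame symbol of this element along the exceptional divisor is $-(c/b)^{\pm1}$. Its divisor on the plane $\{a=0\}\subset\P^3$ is the difference of two lines from different rulings of $Q$. So the double residue of $\dlog(\{f\}\eta)$ is, up to sign, the Chern class of this difference in $H^1(Q,\Omega^1_{Q/k})$. That class is not zero.
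\end{proof}

\end{document}
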